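\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\gout}{g_{\rm out}}

\begin{document}
\title{A compact symbolic model for the Teichm\"uller flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be an affine invariant manifold in a stratum of abelian or quadratic differentials. We construct a mixing subshift of finite type and a positive continuous roof function with the Bowen property on the whole shift space. An invariant Borel subset of the suspension, containing all normal sequences, is conjugated by a continuous bijection to the Teichm\"uller flow on the birecurrent points of $\M$. We also show that if the rank of $\M$ is at least two, then no finite-to-one coding of all invariant measures has a H\"older roof function.
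\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface and let $\Sigma\subset S$ be a nonempty finite set. The area one abelian differentials on $S$ with prescribed orders at the points of $\Sigma$ and no other zeros form a \emph{stratum}. Strata of quadratic differentials with at most simple poles are defined in the same way. The group ${\rm SL}(2,\R)$ acts on each stratum, and its diagonal subgroup defines the \emph{Teichm\"uller flow} $\Phi^t$.

By \cite{EM18,EMM15}, every orbit closure $\M$ of this action is an \emph{affine invariant manifold}. It is given by real linear equations in period coordinates, and it carries a $\Phi^t$-ergodic probability measure $\nu_\M$ in the Lebesgue class. Components of strata are examples. We view $\M$ as immersed, so different sheets through a self-crossing are kept apart. Write $d$ for the complex dimension of $\R_+\M$. The \emph{rank} of $\M$ is half the dimension of the image of its tangent space in absolute cohomology. A point is \emph{birecurrent} if it lies in its own $\alpha$- and $\omega$-limit sets. The set $\cR\subset\M$ of these points has full mass for every $\Phi^t$-invariant probability measure.

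Let $(\Omega,\sigma)$ be a two-sided subshift of finite type. A sequence in $\Omega$ is \emph{normal} if each admissible word appears infinitely often in its past and in its future. For a function $\rho$ on $\Omega$, let $\var_n\rho$ be its largest oscillation on a set of sequences with prescribed letters in $[-n,n]$. Thus $\rho$ is H\"older if $\var_n\rho$ decays exponentially. It has the \emph{Bowen property} if there is a constant $K$ such that, for all $n$,
\[\Bigl|\sum_{i=0}^{n}\bigl(\rho(\sigma^ix)-\rho(\sigma^iy)\bigr)\Bigr|\le K
\quad\text{whenever $x,y$ agree on }[0,n].\]

For a component of a stratum, Hamenst\"adt \cite[Theorem 1]{H11} constructed a transitive subshift of finite type, an invariant Borel set $\cU$ containing the normal sequences, and a positive bounded continuous roof function on $\cU$. Its suspension admits a finite-to-one semi-conjugacy into the Teichm\"uller flow which is surjective on invariant measures. She points out that this map is not bounded-to-one, that it may cover a periodic orbit several times, and that the coding does not suffice to prove uniqueness of the measure of maximal entropy.

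Our goal is to improve this theorem in three ways. The coding becomes one-to-one, the roof function becomes positive and continuous on the whole compact shift space, with the Bowen property, and $\M$ is arbitrary.

\begin{theo}\label{coding}
Let $\M$ be an affine invariant manifold in a stratum of abelian or quadratic differentials. There are
\begin{itemize}
\item a topologically mixing subshift of finite type $(\Omega,\sigma)$,
\item a continuous function $\rho:\Omega\to(0,\infty)$ with the Bowen property and with $\var_n\rho=O(1/n)$,
\item a $\sigma$-invariant Borel set $\cU\subset\Omega$ which contains every normal sequence,
\end{itemize}
and a continuous bijection $\Xi$ from the $\rho$-suspension over $\cU$ onto $\cR$ which conjugates the suspension flow to $\Phi^t$. It restricts to a homeomorphism from the suspension over the normal sequences onto the set of points whose forward and backward orbits are both dense in $\M$.
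\end{theo}

In particular $\Xi$ induces a continuous, affine, entropy preserving bijection onto the space of all $\Phi^t$-invariant probability measures on $\M$. Each periodic orbit has exactly one code, and this code has the same period. The Bowen property is the hypothesis of the classical uniqueness theorem for equilibrium states \cite{Bo74}, so the measure of maximal entropy can be read off from the coding.

\begin{coro}
The compact suspension flow over $\Omega$ has a unique measure of maximal entropy. Its entropy is $d$, and $\Xi$ maps it to $\nu_\M$. Hence $\nu_\M$ is the unique measure of maximal entropy on $\M$.
\end{coro}

For strata the last assertion is due to Bufetov and Gurevich \cite{BG11} and to Hamenst\"adt \cite{H11}, who expected it to hold for every $\M$.

An Anosov flow has a coding with a H\"older roof function, and it is natural to ask for the same here. Our second result rules this out, even for codings of the weaker kind considered in \cite{H11}.

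\begin{theo}\label{noholder}
Suppose that $\M$ has rank at least two. Let $\cU$ be a dense invariant subset of a transitive subshift of finite type, and let $\rho:\cU\to(0,\infty)$ be bounded and continuous. Suppose that the $\rho$-suspension over $\cU$ has a continuous semi-conjugacy into $(\M,\Phi^t)$ such that every periodic orbit in $\M$ is the image of a periodic orbit. Then $\rho$ is not H\"older.
\end{theo}

The hypothesis on periodic orbits holds for every finite-to-one semi-conjugacy which is surjective on invariant measures. The theorem applies to all components of strata of abelian differentials of genus at least two. We do not know whether the Bowen property in Theorem \ref{coding} can be improved to summable variations, and we do not decide the H\"older question in rank one.

The classical codings of strata use Rauzy induction \cite{V82,BL09}. Their roof functions are not bounded away from zero, and regular roof functions are obtained by passing to a countable alphabet \cite{AGY06,BG11}. Veering triangulations give another countable coding of strata \cite{BDGGS}. For a general affine invariant manifold, Hamenst\"adt \cite{H25} coded a set of full $\nu_\M$-measure by a countable Markov shift. In all these codings the letters are geometric moves. This is not so for ours, where long excursions are recorded in binary, and our roof function depends on the past as well as on the future. The recoding is in the spirit of the almost isomorphisms of Boyle, Buzzi and G\'omez \cite{BBG06} and the Borel isomorphisms of Hochman \cite{Ho13}. Here, in addition, it has to preserve time and to be continuous at every coded point.

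\subsection*{Organization of the article and outline of the proofs}
Section \ref{sec:veering} collects what we need about veering triangulations. In Section \ref{sec:windows} we use them to construct local cross sections whose first return maps are full shifts on countable alphabets. One of them is chosen as a base. Section \ref{sec:count} shows that the first returns to the base, and the periodic orbits which miss it, grow at an exponential rate smaller than $d$.

Theorem \ref{coding} is proved in Section \ref{sec:coding}. An orbit which misses the base is written as a string of symbols. The shift also contains strings which describe no such orbit. The gap in growth rates allows us to realize all finite strings, injectively and with bounded errors in time, by orbit segments from the base to itself. The other orbit segments are enumerated by length. Each error is spread evenly over the letters which determine it, and this gives the Bowen property.

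Theorem \ref{noholder} is proved in Section \ref{sec:holder}. It rests on periodic orbits whose stretch factor $\lambda$ has a Galois conjugate of modulus $\lambda^{1-o(1)}$.

\section{Affine invariant manifolds and veering triangulations}\label{sec:veering}

\subsection{Period coordinates}
We replace a quadratic differential by its orientation double cover and mark the preimages of the singular points. In both the abelian and the quadratic case we then have $\R_+\M=\tM/\Gamma$, where
\begin{itemize}
\item $\tM$ is a closed connected submanifold of a space of marked translation surfaces, locally identified by the period map with $V\oplus iV$ for a fixed $d$-dimensional subspace $V\subset H^1(S,\Sigma;\R)$;
\item $\Gamma$ has finite index in the stabilizer of $\tM$ in the mapping class group. In the quadratic case it consists of the elements which commute with the covering involution.
\end{itemize}
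The group $\Gamma$ acts properly, with stabilizers of bounded order. On $V$ it preserves Lebesgue measure and the intersection form $\langle\,,\rangle$. By \cite{Fi16}, the image of $\R_+\M$ in its stratum is an algebraic variety, and by \cite{W14}, $V$ is defined over a number field.

We write $x=(w,h)$ for the real and imaginary parts of the periods. The area of $x$ is $\langle w,h\rangle$, and $\Phi^tx=(e^tw,e^{-t}h)$. We often do not distinguish between an area one point of $\tM$ and its image in $\M$. A point is \emph{transitive} if both of its half-orbits are dense in $\M$. Almost every point is transitive. The stabilizer of a transitive point acts trivially on $\tM$, since the fixed points of the elements acting nontrivially form a closed, nowhere dense, flow invariant set.

A surface is \emph{regular} if it has no horizontal or vertical saddle connection. Its horizontal and vertical flows are then minimal. Birecurrent points are regular.

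\subsection{Sections}
Let $x\in\tM$ be regular. An \emph{empty rectangle} is an immersed rectangle with horizontal and vertical sides and no point of $\Sigma$ in its interior. An \emph{edge} is a saddle connection which is a diagonal of an empty rectangle. A \emph{section}, or veering triangulation, is a triangulation of $x$ by edges. The signs of $w$ and $h$ on its oriented edges are regarded as part of the section.

We use the following description, due to Gu\'eritaud \cite{Gu16} and Minsky and Taylor \cite[Sections 2--3]{MT17} and building on \cite{Ag11}. A maximal empty rectangle has one point of $\Sigma$ on each side. These four points span a flattened tetrahedron, whose lower edge joins the left and right sides and whose upper edge joins the top and the bottom. The tetrahedra triangulate $(S\setminus\Sigma)\times\R$. The sections of $x$ are the simplicial sections of this bundle, and any two of them differ by finitely many flips across tetrahedra.

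Order the maximal rectangles by the transitive relation generated by $R<R'$ if an upper face of $R$ is a lower face of $R'$. Then $R'$ is narrower and taller than $R$. We identify a section with the set of rectangles below it. The sections are then the order ideals which differ from a given section in finitely many elements. They are partially ordered by inclusion, and closed under union and intersection. An edge $e$ is the upper edge of one rectangle $R_e^-$ and the lower edge of one rectangle $R_e^+$. It is an edge of $T$ if and only if $R_e^-\in T$ and $R_e^+\notin T$.

A triangulation by saddle connections is a section if and only if no triangle has three sides whose slopes have the same sign. Indeed, in such a triangle one vertex obstructs the rectangle of the opposite side. Conversely, suppose that the rectangle of a side $e$ is obstructed, and push $e$ parallel to itself inside this rectangle until it meets a point of $\Sigma$. The horizontal and vertical segments from this point to $e$ bound a quadrant into which no side of the triangulation can leave. So the quadrant lies in a corner of a triangle, and the three slopes of that triangle have the same sign.

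For a section $T$, let $W(T)\subset V$ and $H(T)\subset V$ be the open convex cones of classes having the signs of $w$ and of $h$, respectively, on the edges of $T$. Up to symmetry, a triangle of $T$ is spanned by vectors $(a+a',b)$ and $(a,b+b')$ with $a,a',b,b'>0$, so twice its area is $ab'+a'b+a'b'$. Hence every pair in $W(T)\times H(T)$ defines a surface, and this surface lies in $\tM$ by analytic continuation. Also $\langle\cdot,h\rangle$ is positive on $\overline{W(T)}\setminus0$ for $h\in H(T)$.

An edge can be flipped upward exactly when it is the widest side of both adjacent triangles. The outcome depends only on $w$, and the height of the new edge is a sum of old heights. The symmetric statement holds for downward flips. So $T\le T'$ implies
\[W(T')\subset W(T),\qquad H(T)\subset H(T'),\]
and all regular surfaces in $W(T')\times H(T)$ have the same interval $[T,T']$ of sections.

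Write $T\ll T'$ if $T\le T'$ and every edge of $T'$ crosses every edge of $T$.

\begin{lemma}\label{ll}
Let $T$ be a section of a regular surface.
\begin{enumerate}
\item All but finitely many sections $T'$ satisfy $T\ll T'$ or $T'\ll T$.
\item If $T\ll T'$, then every section $T''$ satisfies $T''\ge T$ or $T''\le T'$.
\item If $T\ll T'$, then $\overline{W(T')}\setminus0\subset W(T)$ and $\overline{H(T)}\setminus0\subset H(T')$. For $w\in W(T')$, every edge of $T'$ is narrower than every edge of $T$. In particular the largest width is at least halved.
\end{enumerate}
\end{lemma}
\begin{proof}
If the heights of a sequence of edges tend to infinity, their widths tend to zero, since by minimality there is no empty half-infinite strip. Such edges accumulate on a vertical separatrix, so eventually they cross any given edge. The same holds if the widths tend to infinity. Thus a given edge is disjoint from only finitely many edges. It follows that, with finitely many exceptions, all edges of $T'$ cross all edges of $T$. Each edge of the section $T\cup T'$ is an edge of $T$ or of $T'$, so in that case $T\cup T'$ equals $T$ or $T'$. This proves (1).

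Let $T\ll T'$, and let $e,f$ be edges of $T,T'$. Add to $T$ all rectangles $R\le R_f^-$. The resulting section has $f$ as an edge and hence does not have $e$. Therefore $R_e^+\le R_f^-$. So $f$ is narrower and taller than $e$ on all of $W(T')\times H(T)$, which gives (3). If $T''\not\le T'$, then $T''$ contains some $R_f^+$ and hence every $R_e^+$. No edge of $T$ is then an edge of $T\cup T''$, so $T\cup T''=T''$. This is (2).
\end{proof}

The \emph{depth} of $[T,T']$ is the largest $k$ for which there are sections $T\le T_1\ll T_1'\le\dots\le T_k\ll T_k'\le T'$. Part (2) of the lemma has the following consequence, together with its mirror image:
\begin{equation}\label{depth}
\text{if $[T,T']$ has depth at least $k+1\ge2$ and $T''\not\le T'$, then $[T,T'']$ has depth at least $k$.}
\end{equation}
In particular, if the depth of $[T,T']$ exceeds that of $[U,U']$ by at least three, then
\begin{equation}\label{inside}
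U'\le T'\quad\text{or}\quad U\ge T .
\end{equation}

For $s>0$, the rectangles of width greater than $s$ form a section $T(s)$, by Lemma \ref{ll}(3). It is invariant under the stabilizer of $x$.

We equip the cones $W(T)$ and $H(T)$ with their Hilbert metrics. By Birkhoff's theorem \cite{Bi57}, linear maps between cones do not expand these metrics, and a map whose image has diameter $\Delta$ contracts by the factor $\tanh(\Delta/4)$. If $x=(w,h)$ is birecurrent, then $\Gamma$-translates of a fixed pair $T\ll T'$ appear among the sections of $x$ at arbitrarily small and arbitrarily large widths. Hence
\begin{equation}\label{shrink}
\bigcap_s\overline{W(T(s))}=[0,\infty)w,\qquad \bigcap_s\overline{H(T(s))}=[0,\infty)h .
\end{equation}
If $x$ is periodic and $gx=\Phi^{\log\lambda}x$ with $g\in\Gamma$ and $\lambda>1$, then $gT(s)=T(s/\lambda)$. By the Perron--Frobenius theorem, $\lambda$ is a simple eigenvalue of $g|_V$, strictly larger than the moduli of the others.

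\section{Local cross sections}\label{sec:windows}

\begin{definition}
A \emph{window} is a triple $Q=(T^-,T,T^+)$ of sections $T^-\le T\le T^+$ of a regular area one surface $x_Q=(w_Q,h_Q)$, its \emph{center}, such that
\[C(Q)=W(T^+)\subset W(T)\quad\text{and}\quad D(Q)=H(T^-)\subset H(T)\]
have diameter at most one. Its depth is that of $[T^-,T^+]$. An \emph{occurrence} of $Q$ in a regular surface is a translate $gQ$, $g\in\Gamma$, consisting of sections of that surface. We write $Q_1\prec Q_2$ if $Q_1,Q_2$ consist of sections of one regular surface in $\tM$ and $T_1^-\le T_2^-$, $T_1<T_2$, $T_1^+\le T_2^+$. A \emph{passage} from $Q_1$ to $Q_2$ is an element $g\in\Gamma$ with $Q_1\prec gQ_2$.
\end{definition}

A passage satisfies $gC(Q_2)\subset C(Q_1)$ and $g^{-1}D(Q_1)\subset D(Q_2)$. If $g'$ is a passage from $Q_2$ to $Q_3$, then $gg'$ is a passage from $Q_1$ to $Q_3$, and all three windows occur in each regular surface in $gg'C(Q_3)\times D(Q_1)$. We call $g$ \emph{contracting} if $g:W(T_2)\to W(T_1)$ and $g^{-1}:H(T_1)\to H(T_2)$ contract by the factor $1/2$. Put
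\[r_g(w)=\log\frac{\langle gw,h_{Q_1}\rangle}{\langle w,h_{Q_2}\rangle}\quad(w\in W(T_2)),\qquad \ell(g)=r_g(w_{Q_2}).\]
The function $r_g$ is the flow time between the cross sections $\langle w,h_{Q_1}\rangle=1$ and $\langle w,gh_{Q_2}\rangle=1$. It is the logarithm of a quotient of two positive linear functionals, so it is $1$-Lipschitz for the Hilbert metric. Since $r_{gg'}(w)=r_g(g'w)+r_{g'}(w)$, we get
\begin{equation}\label{additive}
|r_g-\ell(g)|\le1\ \text{ on }C(Q_2),\qquad|\ell(gg')-\ell(g)-\ell(g')|\le1 .
\end{equation}
We call $\ell(g)$ the \emph{length} of $g$.

\begin{lemma}\label{window}
A birecurrent point $x$ which is not periodic is the center of windows $Q$ of arbitrarily large depth with the following properties.
\begin{enumerate}
\item $Q$ and $x$ have the same stabilizer in $\Gamma$.
\item The occurrences of $Q$ in any regular surface are totally ordered by $\prec$.
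\item Every passage from $Q$ to itself is contracting and has length at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose sections $T_n$ $(n\in\mathbb Z)$ of $x=(w,h)$ of the form $T(s)$ with $T_n\ll T_{n+1}$. By \eqref{shrink}, for large $m\ge2$ the cones $W(T_m)\subset W(T_0)$ and $H(T_{-m})\subset H(T_0)$ have diameter at most one. Let $Q=(T_{-n},T_0,T_n)$ with $n>m$, and suppose that $Q$ and $gQ$ occur in one regular surface. By Lemma \ref{ll}(2), either $gT_0\ge T_m$, or $gT_0\le T_{-m}$, or $gT_0\in[T_{-m-1},T_{m+1}]$.

The third case leaves finitely many possibilities for $g$, independently of $n$. If one of them arises for infinitely many $n$, then \eqref{shrink} shows that $gw=\lambda w$ and $gh=\lambda^{-1}h$ for some $\lambda>0$. As $gT_0$ is a section of $x$, this means $gx=\Phi^{\log\lambda}x$. Since $x$ is not periodic, $g$ fixes $x$, and so it fixes $Q$. For large $n$ this proves (1) and disposes of the third case.

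Suppose that $gT_0\ge T_m$. If $[T_0,T_n]$ has depth $k$, then $[T_0,gT_n]$ has depth at least $k+2$, and \eqref{depth} forces $T_n\le gT_n$. In the same way $T_{-n}\le gT_{-n}$. So $Q\prec gQ$. Symmetrically, $gT_0\le T_{-m}$ implies $gQ\prec Q$. This proves (2).

A passage $g$ from $Q$ to itself therefore satisfies $gT_0\ge T_m$ and $g^{-1}T_0\le T_{-m}$, so it is contracting. On $W(T_0)$ the functional $\langle\cdot,h\rangle$ is comparable to the largest width of an edge of $T_0$. By Lemma \ref{ll}(3), $\ell(g)\ge m\log2-O(1)$, which is at least two if $m$ was chosen large.
\end{proof}

Let $Q$ be such a window. A passage $g$ from $Q$ to itself is a \emph{first return} if no occurrence of $Q$ lies between $Q$ and $gQ$. Any such occurrence would lie in the interval $[T^-,gT^+]$, so this is a property of $g$ alone. For each possible triple $gQ$ choose one first return $g$, and let $\cL(Q)$ be the resulting countable alphabet. The cones $gC(Q)$, $g\in\cL(Q)$, are disjoint, and distinct words in $\cL(Q)$ carry $Q$ to distinct triples.

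We say that $Q$ \emph{fits} a birecurrent point $x$ if it occurs in $x$ and the stabilizers of $Q$ and $x$ have the same order. The occurrences then form a biinfinite chain. The stabilizer of $x$ fixes each of them, so it equals the stabilizer of each of them. Thus at an occurrence $g_iQ$ the point $g_i^{-1}x$ does not depend on the choice of $g_i$, and it selects a letter of $\cL(Q)$. The resulting sequence is the \emph{itinerary} of $x$. By contraction it determines the orbit of $x$. By birecurrence, each of its subwords appears infinitely often in both directions.

Fix a window $Q_0$ as in Lemma \ref{window} with a transitive center, and call it the \emph{base}. Its stabilizer acts trivially on $\tM$, so $Q_0$ fits every birecurrent point in which it occurs. From now on we identify elements of $\Gamma$ which act identically on $\tM$ whenever we speak of passages. The passages from $Q_0$ to itself are then exactly the nonempty words in $\cL=\cL(Q_0)$. The alphabet $\cL$ is infinite, since transitive orbits leave every compact set.

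For $u\in\cL^n$, by \eqref{additive} the set $\{w\in uC(Q_0):\langle w,h_{Q_0}\rangle\le1\}$ has volume comparable to $e^{-d\ell(u)}$. These sets are disjoint, and by recurrence their union has full measure in the corresponding subset of $C(Q_0)$. Hence, uniformly in $n$,
\begin{equation}\label{volume}
\sum_{u\in\cL^n}e^{-d\ell(u)}\asymp1 .
\end{equation}

Call a birecurrent point \emph{outer} if $Q_0$ does not occur in it. A passage $g$ from $Q_1$ to $Q_2$ is \emph{outer} if no occurrence of $Q_0$ lies in $[T_1^-,gT_2^+]$.

\begin{lemma}\label{connect}
Let $Q$ be a window with an outer center whose depth exceeds that of $Q_0$ by at least three. There are passages $\gin$ from $Q_0$ to $Q$ and $\gout$ from $Q$ to $Q_0$ such that $\gin\pi\gout$ is a single letter of $\cL$ for every product $\pi$ of outer passages from $Q$ to itself. We may require that these letters avoid a given finite set.
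\end{lemma}
\begin{proof}
Take an interval $J$ of sections of $x_Q$ which extends with large depth below $T^-$ and above $T^+$. Let $x'$ be a transitive point so close to $x_Q$ that it has the same interval $J$. No occurrence of $Q_0$ in $x'$ lies in $J$. By \eqref{inside}, each of them is entirely below $T^-$ or entirely above $T^+$. The last one below and the first one above define $\gin$ and $\gout$. By enlarging $J$ we can make them involve arbitrarily many flips.

The product $\gin\pi\gout$ gives a chain of windows which begins and ends with a translate of $Q_0$ and otherwise consists of translates of $Q$. By \eqref{inside}, an intermediate occurrence of $Q_0$ would lie in the interval spanned by two consecutive members of the chain. This is excluded by the choice of $\gin$ and $\gout$ and by the assumption on $\pi$.
\end{proof}

\section{Counting orbits which avoid the base}\label{sec:count}

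\begin{proposition}\label{gap}
There are constants $C$ and $0<\kappa_0<d$ such that at most $Ce^{\kappa_0t}$ letters of $\cL$, and at most $Ce^{\kappa_0t}$ outer periodic orbits, have length at most $t$.
\end{proposition}

Exponential tails for first returns were established for related cross sections in \cite{AGY06,H25}. For strata, periodic orbits in the thin part were counted by Eskin, Mirzakhani and Rafi \cite{EMR19}, and Rached \cite{Ra22} counted periodic orbits in rank one. We give a proof for general $\M$. As in \cite{EMR19}, it combines a Margulis function with a covering argument.

\subsection{A Finsler metric}
For $x\in\tM$ and $v\in V\oplus iV$ put $\|v\|_x=\sup_\alpha|v(\alpha)|/|x(\alpha)|$, where $\alpha$ ranges over the saddle connections of $x$. By \cite[Section 2.2]{AGY06} and \cite[Section 5]{AG13}, this defines a complete Finsler metric $\dist$, and along a path of length $L$ the norm of a fixed class changes by a factor of at most $e^L$. So for $\|v\|_x\le1/2$ the surface $x+v$ is defined and its norm is within a factor two of that of $x$. Every point at small distance $r$ from $x$ has the form $x+v$ with $\|v\|_x\le2r$.

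It is clear from the definition that real and imaginary parts have norm at most $\|v\|_x$. For $t\ge0$, the map $\Phi^t$ does not contract real vectors and does not expand imaginary ones. The systole ${\rm sys}$, that is, the length of a shortest saddle connection, varies by a bounded factor on small balls. So does the area, which is positive and affine in each of $w$ and $h$.

\begin{lemma}\label{cover}
There is $k$ such that for every $r>0$ and $R\ge1$, the set $\{{\rm sys}\ge e^{-R}\}\subset\M$ is covered by at most $C_rR^k$ balls of radius $r$.
\end{lemma}
\begin{proof}
Passing to a finite quotient and a finite cover, we may assume that we deal with abelian differentials with labelled singular points. Orbits of the rotation group have bounded length, so it suffices to work up to complex scaling. A differential is determined up to scaling by its divisor. By algebraicity, the smooth locus of the image of $\M$ in the stratum thus defines a constructible subset $\mathcal N$ of the moduli space of pointed curves. This locus is dense in $\M$, so it is enough to cover $\mathcal N$.

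Cover the Deligne--Mumford compactification by finitely many relatively compact plumbing charts, with coordinates $s$ and $t_j$, $|t_j|\le1/4$. A curve in such a chart is the union of a compact piece depending on $s$, of annuli $\{|t_j|\le|u|\le1\}$, and of discs about the marked points. On an annulus the differential has no zeros, so it can be written as
\begin{equation}\label{neck}
\omega=c\,u^{a_j}e^{\psi(u)}\,du/u ,
\end{equation}
where $a_j\in\mathbb Z$ and $\psi$ is holomorphic with vanishing constant Laurent coefficient. There is a similar formula on the discs.

We use the following compactness theorem \cite[Theorem 10]{EKZ14}. If the pointed curves of a sequence of differentials in a stratum converge to a stable curve, then along a subsequence, on each irreducible component, the suitably rescaled differentials converge to a nonzero meromorphic differential. This limit has no zeros or poles apart from the nodes and marked points. It follows that $a_j$ is uniformly bounded, and so is the logarithmic derivative $u\psi'(u)$ near both ends of the annulus. Cauchy's estimate gives
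\begin{equation}\label{neck2}
|\psi(u)|\le C(|u|+|t_j/u|).
\end{equation}
The two ends of the annulus have flat lengths comparable to $|c|$ and $|c||t_j|^{a_j}$. If the area is one and ${\rm sys}\ge e^{-R}$, both lengths lie in $[e^{-R},C]$. So $|\log|t_j||\le CR$ if $a_j\ne0$. If $a_j=0$, the bound on the area gives $|\log|t_j||\le Ce^{2R}$.

Fix the exponents $a_j$ and a small $\delta>0$. Subdivide into intervals of length $\delta$ the real coordinates of $s$, the arguments of the $t_j$, and the quantities $\log|t_j|$ (if $a_j\ne0$) or $\log|\log|t_j||$ (if $a_j=0$). This produces polynomially many relevant boxes in terms of $R$. They belong to a bounded semialgebraic family. By Gabrielov's theorem \cite[Section 3]{BM88}, their intersections with $\mathcal N$ have a uniformly bounded number of components.

Let $\epsilon>0$. We claim that for small $\delta$, two differentials $\omega,\omega'$ with exponents $a_j$ in the same box are related, after scaling, by a homeomorphism which respects the marking over the box and whose derivative in flat coordinates is $\epsilon$-close to the identity.

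Otherwise take counterexamples with $\delta\to0$. We may assume that both sequences converge to the same stable curve. On each component the two rescaled limits have the same divisor, so they are proportional. Across a degenerating annulus, the factor of proportionality changes by $\lim(t_j'/t_j)^{a_j}=1$, by \eqref{neck}. Hence after one global scaling, $\omega'/\omega\to1$ on compact subsets of all components, and also on the discs. Take a map which tends to the identity on a large compact part, and interpolate affinely in $\log u$ across the remaining annuli. In this coordinate its derivative tends to the identity, and if $a_j\ne0$ its displacement tends to zero. By \eqref{neck} and \eqref{neck2}, this is a homeomorphism as required. The claim follows.

So on a component of the intersection of $\mathcal N$ with a box, the continuously normalized periods stay within $O(\epsilon)$ of the periods of one point $x$, measured in $\|\cdot\|_x$. As the component is connected, it lies in a ball of radius $O(\epsilon)$.
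\end{proof}

\subsection{Returns to a ball}
Let $B(x,r)=\{x+v:v\in V,\ \|v\|_x\le r\}$, and let ${\rm v}(x)$ be the volume of the unit ball of $\|\cdot\|_x$ in $V$. Put $f=\max(1,{\rm sys}^{-9/8})$, computed after rescaling to area one. By \cite[Section 6]{AG13}, which builds on \cite{EM01,At06},
\[\int_0^1f\bigl(\Phi^t(w+sh,h)\bigr)ds\le C\bigl(e^{-t/2}f(w,h)+1\bigr)\qquad(t\ge0).\]
As $\|h\|_x\le1$, Fubini's theorem gives the same bound, with another constant, for the average of $f\circ\Phi^t$ over a ball $B(x,r)$ of fixed small radius.

Let $O\subset\tM$ be nonempty, open, and invariant under $\Gamma$ and positive scaling. Let $O_s$ be the set of points whose $s$-neighborhood lies in $O$. Fix a small $r>0$ such that $O_{100r}$ has nonempty interior. Denote by $\Gamma(x,x',t)$ the set of $g\in\Gamma$ for which there is an orbit segment of length $t$ which avoids $O$, starts within distance $r$ of $x$, and ends within distance $r$ of $gx'$. Put
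\[m(x,s)=\#\{g\in\Gamma:\dist(gx,x)\le s\},\qquad\chi={\rm v}f^{1/2}.\]

\begin{lemma}\label{returns}
There are $C,\eta>0$ such that for all $x,x'$ and $t\ge0$,
\[\#\Gamma(x,x',t)\le Ce^{(d-\eta)t}\,m(x',r/10)\,\chi(x)/\chi(x').\]
\end{lemma}
\begin{proof}
Let $E_\tau$ be the set of points whose orbits avoid $O_{20r}$ during $[0,\tau]$, and let $P_\tau(x)$ be the proportion of $B(x,10r)$ which lies in $E_\tau$. Adding an imaginary vector of norm at most $r$ to a point of $E_\tau$ gives a point whose orbit avoids $O_{100r}$ during $[0,\tau]$. By ergodicity, $P_\tau\to0$ uniformly on each set $\{f\le{\rm const}\}$. By the Cauchy--Schwarz inequality, the square of the average of $1_{E_\tau}\cdot f^{1/2}\circ\Phi^\tau$ over $B(x,10r)$ is at most $C(e^{-\tau/2}f(x)+1)P_\tau(x)$. Treating large and bounded values of $f(x)$ separately, we find for every $\epsilon>0$ a time $\tau$ such that
\begin{equation}\label{onestep}
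\text{this average is at most }\epsilon f(x)^{1/2}\text{ for all }x .
\end{equation}

Fix $x$. Let $Z_t$ be the set of points of $B(x,2r)$ whose orbits avoid $O_{10r}$ during $[0,t]$, and put
\[N_t=\bigcup_{y\in Z_t}\Phi^{-t}B(\Phi^ty,r),\qquad I_t=\int_{N_t}f^{1/2}\circ\Phi^t .\]
The sets $N_t$ decrease with $t$, and $N_t\subset E_t$. Choose a maximal disjoint family of balls $B(\Phi^ty_i,r)$ with $y_i\in Z_t$. The concentric balls of radius $10r$ cover $\Phi^tN_t$. Applying \eqref{onestep} to each of them gives $I_{t+\tau}\le C\epsilon I_t$, where $C$ does not depend on $\epsilon$. For small $\epsilon$ we conclude that $I_t\le Ce^{-\eta t}\chi(x)$.

Let $g\in\Gamma(x,x',t)$, and let the corresponding segment start at $x+v_1+iv_2$. The orbit of $y=x+v_1$ stays within $4r$ of this segment. So $y\in Z_t$, and $B(\Phi^ty,r)$ lies within distance $7r$ of $gx'$. The preimage of this ball contributes at least $C^{-1}e^{-dt}\chi(x')$ to $I_t$, and each point lies in at most $m(x',14r)$ of these preimages. Finally, a ball of radius $14r$ is covered by a bounded number of sets of diameter $r/10$, so $m(x',14r)\le Cm(x',r/10)$.
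\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
The cross section
\[X_0=\{(w,h)\in C(Q_0)\times D(Q_0):\langle w,h\rangle=\langle w,h_{Q_0}\rangle=1\}\]
is relatively compact. Let $O$ be the saturation of $\bigcup_{1/4<s<1/2}\Phi^sX_0$ under $\Gamma$ and scaling. A letter $g\in\cL$ gives an orbit segment from $\Phi^1X_0$ to $gX_0$ which avoids $O$ and has length at most $\ell(g)$. Cover $X_0$ and $\Phi^1X_0$ by finitely many balls of radius $r/2$, and round times to multiples of $r/2$. The first assertion then follows from Lemma \ref{returns}.

Now let $\gamma$ be an outer periodic orbit of length at most $t$. It avoids $O$. The images of a shortest saddle connection under a bounded number of iterates of the pseudo-Anosov map of $\gamma$ fill $S$, because the subsurface which they fill grows at each step until it is invariant. Their total length is at most $Ce^{Ct}\,{\rm sys}$. By the isoperimetric inequality for the complementary discs, ${\rm sys}\ge C^{-1}e^{-Ct}$ on $\gamma$. By Lemma \ref{cover}, $\gamma$ passes within distance $r/10$ of one of polynomially many points $x$.

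Choose a lift $y$ of a point of $\gamma$ with $\dist(x,y)\le r/10$, and let $g$ be its monodromy. If $\dist(g'x,x)\le r/10$, then $g'gg'^{-1}\in\Gamma(x,x,t')$, where $t'$ is the length of $\gamma$ rounded to a multiple of $r/2$. A pseudo-Anosov element translates along only one marked orbit, up to the sign of the differential. So each conjugate comes from at most two periodic orbits. It also comes from a bounded number of elements $g'$. Indeed, the quotient of two such elements commutes with $g$ and moves $y$ a bounded distance along its orbit, while periods are bounded from below and stabilizers have bounded order.

Thus each periodic orbit accounts for at least $C^{-1}m(x,r/10)$ elements of $\Gamma(x,x,t')$. By Lemma \ref{returns}, at most $Ce^{(d-\eta)t}$ orbits belong to a given pair $(x,t')$. Any positive $\kappa_0\in(d-\eta,d)$ has the required property.
\end{proof}

\subsection{Growth of free monoids}
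For $\mathcal A\subset\cL$, let $\mathcal A^*$ be the set of finite words in $\mathcal A$, with the empty word of length zero. Let $\kappa(\mathcal A)$ be the exponent of convergence of $\sum_{u\in\mathcal A^*}e^{-\kappa\ell(u)}$. Appending a letter increases the length by at least one, so $\kappa(\mathcal A)\le d$ by \eqref{volume}. We say that a set with a length function \emph{has rate $\kappa$} if for large $t$ the number of its elements of length at most $t$ is bounded above and below by positive multiples of $e^{\kappa t}$.

\begin{lemma}\label{rate}
There is a finite set $B\subset\cL$ with $\kappa(B)>\kappa_0$. Whenever $\kappa(\mathcal A)>\kappa_0$, the set $\mathcal A^*$ has rate $\kappa(\mathcal A)$.
\end{lemma}
\begin{proof}
Let $\kappa_0<\kappa<d$. By \eqref{volume}, there are $n$ and a finite set $B$ such that $\sum_{u\in B^n}e^{-\kappa(\ell(u)+1)}>1$. By \eqref{additive}, $\kappa(B)\ge\kappa$.

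Now let $\kappa=\kappa(\mathcal A)>\kappa_0$, and let $M_n$ be the number of words with length in $[n,n+1)$. None of these words is a prefix of another. Concatenating $k$ of them gives $M_n^k$ words of length at most $k(n+2)$, so $M_n\le e^{\kappa(n+2)}$.

Let $\mathcal P_n$ be the set of words of length at least $n$ all of whose proper prefixes have length less than $n$. Every word is a product of elements of $\mathcal P_n$ and a word of length less than $n$. By Proposition \ref{gap}, the series $\sum_{u\in\mathcal P_n}e^{-s(\ell(u)-1)}$ converges for $s>\kappa_0$. Its value at $s=\kappa$ is at least one, since otherwise the series over $\mathcal A^*$ would converge for some $s<\kappa$. Splitting off the last letter and using Proposition \ref{gap} again, we get
\[1\le C\sum_{j=1}^nM_{n-j}e^{-\kappa(n-j)}e^{-(\kappa-\kappa_0)j}.\]
By the upper bound for $M_{n-j}$, the terms with $j$ larger than some constant contribute less than $1/2$. The lower bound follows.
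\end{proof}

\section{Symbolic dynamics on a compact shift space}\label{sec:coding}

Fix $B$ as in Lemma \ref{rate} and three distinct letters $\mathsf a,\mathsf b,\mathsf c\in\cL\setminus B$. Put $\cL'=\cL\setminus\{\mathsf a,\mathsf b\}$. Choose $\kappa_1$ and $\delta>0$ with
\[\kappa_0<\kappa_1<(1-\delta)\kappa(B).\]
All implied constants in this section depend only on these choices.

\subsection{Symbols for the outer orbits}
A \emph{petal} consists of a window $Q$, passages $\gin,\gout$ as in Lemma \ref{connect} whose letters avoid $B\cup\{\mathsf a,\mathsf b,\mathsf c\}$, a set of products of outer passages from $Q$ to itself, called \emph{symbols}, and an integer $n\ge1$. We require that every symbol $s$ satisfies
\begin{equation}\label{slack}
|\ell(\gin)|+|\ell(\gout)|\le\delta n\,\ell(s).
\end{equation}
We use countably many petals, of two kinds.

\emph{Periodic petals.} For each outer periodic orbit choose a point $x$, and choose $s\in\Gamma$ with $sx=\Phi^{\ell}x$, where $\ell$ is the primitive period. Take the window $(s^{-k}T,T,s^kT)$ with center $x$, where $T=T(1)$ and $k$ is large. The only symbol of the petal is $s$, and $n$ is chosen so that \eqref{slack} holds. Since the center consists of eigenvectors,
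\begin{equation}\label{eigen}
sw_Q\in\R_+w_Q\quad\text{and}\quad r_s\equiv\ell(s)=\ell .
\end{equation}

\emph{Aperiodic petals.} Apply Lemma \ref{window} to every outer point which is not periodic, with a depth as required in Lemma \ref{connect}. Only countably many triples of sections arise. Enumerate them as $Q_1,Q_2,\dots$, and fix for each one such center and passages $\gin,\gout$. Let $\cL_k$ be the set of outer letters in $\cL(Q_k)$, and let $L_k$ be a large integer.

There is one petal for each word $z\in\cL_k^{2L_k}$ which has no period smaller than $L_k$. Its symbols are the \emph{return words} of $z$, that is, the words $s\in\cL_k^*$ such that $sz$ contains $z$ exactly twice, as a prefix and as a suffix. We put $n=1$. A return word has at least $L_k$ letters, so \eqref{slack} holds for large $L_k$. It also determines $z$, which is a prefix of $sss\cdots$. Distinct strings of return words of $z$ have distinct products.

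Every non-periodic sequence in $\cL_k^{\mathbb Z}$ contains such a word $z$. Otherwise, by the theorem of Fine and Wilf \cite{FW65}, consecutive subwords with $2L_k$ letters would all have the same minimal period.

The map $s\mapsto\gin s\gout$ is injective from $\cL_k^*$ to $\cL$. By Proposition \ref{gap}, at most $C_ke^{\kappa_0t}$ symbols belonging to $Q_k$ have length at most $t$, and none has length less than $L_k$. We take $L_k$ so large that this number is at most $2^{-k}e^{\kappa_1t}$ for all $t$. By Proposition \ref{gap} again, the total number of symbols of length at most $t$ is $O(e^{\kappa_1t})$. We add a countable set of \emph{dummy symbols}, to which we assign lengths at least one, so that the set $\mathcal S$ of all symbols has rate $\kappa_1$.

\subsection{Realizing strings of symbols}
A \emph{string} is a sequence of elements of $\mathcal S$. A \emph{run} is a maximal substring whose symbols belong to one petal. A dummy symbol is a run by itself. We cut each run into \emph{units}. A run with at most $2n$ symbols, where $n$ is the integer of its petal, is one \emph{short} unit, and so is a dummy symbol. In a longer run, the first $n$ symbols form its \emph{head}, the last $n$ symbols form its \emph{tail}, and each other symbol is an \emph{inner} unit. The \emph{nominal length} $\ell_0(e)$ of a unit $e$ is the sum of the lengths of its symbols.

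Consider all short units, heads and tails. Each of them consists of at most two symbols or is a power of a periodic symbol. So $O(te^{\kappa_1t})$ of them have nominal length at most $t$. Define the \emph{target} of such a unit to be $\ell_0(e)$, $\ell_0(e)-\ell(\gin)$ or $\ell_0(e)-\ell(\gout)$, respectively. By \eqref{slack}, the target is at least $(1-\delta)\ell_0(e)$. Hence $O(e^{\kappa(B)t})$ of these units have target at most $t$.

The set $B^*$ has rate $\kappa(B)$. So we can choose, in order of increasing target, distinct words $\beta(e)\in B^*$ whose lengths exceed the target by at least $10$ and by at most a constant. Attach to each unit a passage:
\[g_e=\begin{cases}
\mathsf c\,\beta(e)&\text{if $e$ is short},\\
\mathsf c\,\beta(e)\,\gin&\text{if $e$ is a head},\\
s&\text{if $e$ is the inner symbol }s,\\
\gout\,\mathsf c\,\beta(e)&\text{if $e$ is a tail}.
\end{cases}\]
For the first unit of a finite string we multiply $g_e$ on the left by $\mathsf a$. By \eqref{additive},
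\begin{equation}\label{nominal}
\ell(g_e)=\ell_0(e)+O(1),
\end{equation}
and $\ell(g_e)\ge\ell_0(e)+1$ unless $e$ is inner.

The product of the passages of a finite string $\mathbf s$ is a word $F(\mathbf s)\in\mathsf a\mathsf c\cL'^*$. The map $F$ is injective. Indeed, each word $\beta(e)$ is the maximal $B$-word following a letter $\mathsf c$, and it determines the unit $e$. If $e$ is a head, the next letter is $\gin\pi\gout$. This letter determines $\pi$ and hence the inner symbols of the run.

\subsection{The shift space}
Put
\[\mathcal N_1=\mathsf a\cL'^*\setminus\operatorname{im}F,\qquad\mathcal N_2=(\cL'\setminus B)B^*,\qquad\mathcal N_3=\mathcal S .\]
The set $\mathcal N_1$ contains $\mathsf aB\cL'^*$, so it has rate $\kappa(\cL')$ by Lemma \ref{rate}. The set $\mathcal N_2$ has rate $\kappa(B)$ by Lemma \ref{rate} and Proposition \ref{gap}, and $\mathcal N_3$ has rate $\kappa_1$. List $\mathcal N_i$ by length, and list the finite words in two digits $0_i,1_i$ by their number of letters. Matching the two lists gives each element of $\mathcal N_i$ a binary \emph{name}. An element whose name has $k$ digits has length
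\begin{equation}\label{name}
c_ik+O(1),
\end{equation}
where $c_i$ is $\log2$ divided by the rate of $\mathcal N_i$.

The alphabet of $\Omega$ consists of $B\cup\{\mathsf b\}$, the six digits, and four marks $\#_1,\#_2,\#_3,*$. The allowed transitions are the following.
\begin{itemize}
\item Any letter may be followed by $\#_1$, $\mathsf b$ or $\#_3$.
\item Each of $\#_1,0_1,1_1$ may be followed by $0_1$ or $1_1$.
\item A letter of $B\cup\{\mathsf b\}$ may be followed by a letter of $B$ or by $\#_2$.
\item Each of $\#_2,0_2,1_2$ may be followed by $0_2$, $1_2$ or $\#_2$.
\item Each of $\#_3,*,0_3,1_3$ may be followed by $0_3$, $1_3$ or $*$.
\end{itemize}
This subshift is irreducible and has a fixed point, so it is mixing.

A \emph{token} is a letter of $B\cup\{\mathsf b\}$, or a mark together with the maximal word of digits which follows it. It stands for that letter, or for the element of $\mathcal N_i$ with that name. Here $*$ is followed by names in $\mathcal N_3$. We give the token the length of what it stands for. A \emph{block} runs from one of the letters $\#_1,\mathsf b,\#_3$ up to, and excluding, the next such letter. There are three kinds of blocks:
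\[\#_1u,\qquad\mathsf b\,v\,\#_2u_1\cdots\#_2u_k\ \ (v\in B^*,\ k\ge0),\qquad\#_3u_1*u_2*\dots*u_k .\]
We decode the first two kinds by multiplying the words for which their tokens stand. The third kind is a string, and we decode it by $F$. This is a bijection
\begin{equation}\label{blocks}
\{\text{blocks}\}\longrightarrow\mathsf a\cL'^*\sqcup\mathsf b\cL'^* .
\end{equation}

Let $\Omega'\subset\Omega$ be the dense invariant Borel set of sequences all of whose tokens are finite. We cut $x\in\Omega'$ into units $e_i$ $(i\in\mathbb Z)$. Strings, finite or infinite, are cut as above. Every other token is a unit by itself, and its passage is the word for which it stands. The passages $g_i=g_{e_i}$ are composable. Let $P_i$ be the window at which $g_i$ starts.

Call a unit \emph{passive} if it is an inner symbol of a periodic petal, and \emph{active} otherwise. Active passages are contracting. A half-infinite sequence of passive units repeats a single periodic symbol. In either case the products $g_i\cdots g_j$ contract arbitrarily strongly as $j\to\infty$, and their inverses do so as $i\to-\infty$. So the nested cones define rays $w_i\in\overline{C(P_i)}$ and $h_i\in\overline{D(P_i)}$. Normalize them by $\langle w_i,h_{P_i}\rangle=\langle w_i,h_i\rangle=1$. We obtain points $X_i\in\M$ with
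\begin{equation}\label{orbit}
X_{i+1}=\Phi^{r_i}X_i,\qquad r_i=r_{g_i}(w_{i+1}).
\end{equation}
By \eqref{additive}, \eqref{eigen} and the remark after \eqref{nominal}, we have $r_i\ge\ell_0(e_i)/2$.

\subsection{The roof function}
On a token of length $\ell$ with $k$ letters, let $\rho_0=\ell/k$ at each of its positions. Its sum over a unit is then the nominal length. By \eqref{name}, $\rho_0=c_i+O(1/k)$ on tokens of type $i$. So $\rho_0$ is bounded away from zero and satisfies $\var_n\rho_0=O(1/n)$. It has the Bowen property, because only the two tokens at the ends of an interval can contribute to the difference of two sums, and each contributes $O(1)$.

We correct $\rho_0$ by a series. Put $\phi_{ii}=\ell(g_i)-\ell_0(e_i)$, and for $j>i$ put
\[\phi_{ij}=r_{g_i}(g_{i+1}\cdots g_jw_{P_{j+1}})-r_{g_i}(g_{i+1}\cdots g_{j-1}w_{P_j}).\]
Then
\begin{equation}\label{telescope}
r_i=\ell_0(e_i)+\sum_{j\ge i}\phi_{ij}.
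\end{equation}
By \eqref{eigen}, $\phi_{ij}=0$ unless both $e_i$ and $e_j$ are active. By \eqref{nominal}, $\phi_{ii}$ is bounded. For $j>i$, the points $g_jw_{P_{j+1}}$ and $w_{P_j}$ are at Hilbert distance at most one. So $|\phi_{ij}|$ is at most the Lipschitz constant of $g_{i+1}\cdots g_{j-1}$. In particular
\begin{equation}\label{decay}
|\phi_{ij}|\le2^{-k},\quad\text{where $k$ is the number of active units strictly between $e_i$ and $e_j$.}
\end{equation}

The \emph{range} of an active unit is the following interval of positions. Take the unit and one token on each side. For a head or a tail, add the adjacent $n+1$ tokens of its own run. Finally add one letter on the right. The letters in the range determine that the unit is a unit, and they determine its passage. Each position lies in a bounded number of ranges.

For active $e_i,e_j$ with $i\le j$, let $I_{ij}$ be the smallest interval containing the ranges of the active units from $e_i$ to $e_j$. The letters in $I_{ij}$ determine $\phi_{ij}$. By \eqref{decay}, there is a constant $K$ such that for every $x\in\Omega'$ and every position $p$,
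\begin{equation}\label{mass}
\sum_{I_{ij}\ni p}|\phi_{ij}|\le K .
\end{equation}
We spread each term evenly over its interval and define
\[\rho_1(x)=\rho_0(x)+\sum_{I_{ij}\ni0}\frac{\phi_{ij}}{\#I_{ij}} .\]

\begin{lemma}\label{roof}
The function $\rho_1$ extends continuously to $\Omega$. The extension has the Bowen property and satisfies $\var_n\rho_1=O(1/n)$.
\end{lemma}
\begin{proof}
If two sequences in $\Omega'$ agree on an interval $J$, they have the same terms $\phi_{ij}$ with $I_{ij}\subset J$. For $J=[-n,n]$, every other term which contributes at position $0$ has $\#I_{ij}>n$. By \eqref{mass}, these terms contribute at most $K/n$ for each sequence. This gives the bound on the variation and the extension.

For $J=[0,n]$, every other interval $I_{ij}$ which meets $J$ contains $0$ or $n$. These terms contribute at most $2K$ to the sum over $J$ for each sequence. This gives the Bowen property on $\Omega'$, and it extends to $\Omega$ by continuity.
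\end{proof}

\begin{lemma}\label{conj}
There is a continuous map $\xi_1:\Omega'\to\M$ with $\xi_1(\sigma x)=\Phi^{\rho_1(x)}\xi_1(x)$, such that $\xi_1(x)$ lies on the orbit \eqref{orbit}.
\end{lemma}
\begin{proof}
Let $p_k$ be the first position of the unit $e_k$. Put
\[b_k=\sum_{i\le j}\phi_{ij}\Bigl(\frac{\#\{p\in I_{ij}:p<p_k\}}{\#I_{ij}}-1_{\{i<k\}}\Bigr).\]
Only intervals containing $p_k$ contribute, so the series converges by \eqref{mass}. By \eqref{telescope},
\[\sum_{p_k\le p<p_{k+1}}\rho_1(\sigma^px)=r_k+b_{k+1}-b_k .\]
So the formula $\xi_1(\sigma^{p_k}x)=\Phi^{b_k}X_k$ extends consistently to a map with the required equivariance.

Let $y\to x$ in $\Omega'$. Any finite set of units of $x$, together with their ranges, is eventually shared by $y$. By contraction, $X_0(y)\to X_0(x)$.

It remains to treat $b_0$. There is a number $k_0$, depending only on $x$, such that for $y$ close to $x$, all terms contributing to $b_0(y)$ have $i\le k_0$ and $j\ge-k_0$. Given $\epsilon>0$, choose $k_1$ such that the products $g_{k_0+1}\cdots g_{k_1}$ and $g_{-k_1}\cdots g_{-k_0-1}$ for $x$ contract by the factor $\epsilon$. For $y$ close to $x$, the terms with $-k_1\le i\le j\le k_1$ are the same for $x$ and $y$. Every other contributing term is bounded both by $\epsilon$ and by \eqref{decay}, so their sum is $O(\sqrt\epsilon)$. Hence $b_0(y)\to b_0(x)$.
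\end{proof}

Over a periodic orbit in $\Omega'$, the sum of $\rho_1$ equals $\sum r_i$, which is at least half the sum of $\rho_0$. The measures on such orbits are dense in the space of invariant probability measures on $\Omega$. So $\int\rho_1\,d\mu$ is bounded below by a positive constant for all invariant probability measures $\mu$. Consequently
\[\rho=\frac1N\sum_{i=0}^{N-1}\rho_1\circ\sigma^i\]
is positive on $\Omega$ for large $N$. It has the regularity stated in Lemma \ref{roof}, and $\rho=\rho_1+u\circ\sigma-u$ for a continuous function $u$ on $\Omega$. Put $\xi(x)=\Phi^{u(x)}\xi_1(x)$. Then $\Xi(x,t)=\Phi^t\xi(x)$ is a continuous semi-conjugacy defined on the $\rho$-suspension over $\Omega'$.

\subsection{Bijectivity}
\begin{proof}[Proof of Theorem \ref{coding}]
We assign a code in $\Omega'$ to each birecurrent orbit. Suppose first that the orbit is not outer, and consider its itinerary in $\cL^{\mathbb Z}$. Every letter which appears in it does so infinitely often in both directions.
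\begin{enumerate}
\item If $\mathsf a$ or $\mathsf b$ appears, cut the itinerary before each of these letters and apply the inverse of \eqref{blocks}.
\item If neither appears but the itinerary is not in $B^{\mathbb Z}$, cut it into elements of $\mathcal N_2$ and write their names, each preceded by $\#_2$.
\item If the itinerary lies in $B^{\mathbb Z}$, it is its own code.
\end{enumerate}
Now suppose that the orbit is outer.
\begin{enumerate}
\setcounter{enumi}{3}
\item If it is periodic, repeat the name of its symbol, each time preceded by $*$.
\item Otherwise, take the first pair $(Q_k,z)$, in a fixed enumeration of the aperiodic petals, such that $Q_k$ fits the orbit and $z$ appears in the itinerary. Such a pair exists, because some $Q_k$ fits and the itinerary is a non-periodic sequence in $\cL_k$. Cut the itinerary into return words of $z$ and write their names, each preceded by $*$.
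\end{enumerate}
In cases (4) and (5) all units are inner. In every case the given orbit lies in the nested cones of its code, so it equals the orbit \eqref{orbit}.

Let $\cU$ be the set of all shifts of these codes. It consists of the sequences $x\in\Omega'$ such that $\xi(x)$ lies in the Borel set $\cR$ and $x$ is a code of the orbit of $\xi(x)$. The five cases are Borel conditions, so $\cU$ is Borel.

The map $\Xi$ sends the suspension over $\cU$ onto $\cR$, and distinct orbits go to distinct orbits. It is injective on each orbit as well. This is clear if the image is not periodic. In cases (1)--(3) the code is attached canonically to the visits to the cross section, so it repeats after one primitive period. In case (4) this holds by the choice of the symbol. Thus $\Xi$ is a bijection onto $\cR$.

Let $x$ be normal. Then $x\in\Omega'$, and $x$ is a concatenation of blocks. Its orbit is dense in both directions. Since $\Xi$ is continuous with dense image, $\xi(x)$ is transitive. Its itinerary is the decoded sequence, so its code is $x$ by \eqref{blocks}. Hence $x\in\cU$.

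Conversely, the itinerary of a transitive point contains every word in $\cL$ infinitely often in both directions. Every admissible word of $\Omega$ extends to a concatenation of blocks, so the code is normal. Finally, nearby birecurrent points have the same itinerary on a long interval, and nearby visiting times. They therefore have the same code on a long interval. So $\Xi^{-1}$ is continuous at transitive points.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\kappa$ be the topological entropy of the compact suspension. By Abramov's formula, its measures of maximal entropy correspond to the equilibrium states of $-\kappa\rho$. By Bowen's theorem \cite{Bo74}, there is exactly one such state, and it is ergodic and has full support. So it is carried by the normal sequences. By Theorem \ref{coding}, its image is the unique measure of maximal entropy on $\M$, and this measure is carried by the transitive points.

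An invariant measure carried by the transitive points induces a measure on $\cL^{\mathbb Z}$. By \eqref{volume} and Jensen's inequality, the entropy of the partition into words $u\in\cL^n$ is at most $d$ times the mean of $\ell(u)$, plus a constant. By \eqref{additive} and Abramov's formula, the entropy of the flow is at most $d$. For $\nu_\M$, the cylinder of $u$ has measure comparable to $e^{-d\ell(u)}$, by the computation leading to \eqref{volume}. So equality holds for $\nu_\M$.
\end{proof}

\section{An obstruction to H\"older roof functions}\label{sec:holder}

Assume that $\M$ has rank at least two. We first construct periodic orbits with a very small spectral gap. Pseudo-Anosov maps whose two leading eigenvalues are close were constructed by Bell and Schleimer \cite{BS17}. We need examples inside $\M$, together with control of the Galois action.

\begin{lemma}\label{conjugate}
Let $\mathbb F$ be a number field over which $V$ is defined, and let $\epsilon>0$. There is a periodic orbit in $\M$ whose monodromy on $V$ has simple real eigenvalues $\lambda,\lambda_2$ which are conjugate over $\mathbb F$, such that $\lambda>|\lambda_2|>\lambda^{1-\epsilon}$ and all other eigenvalues have modulus less than $|\lambda_2|$.
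\end{lemma}
\begin{proof}
We use two results of Wright \cite[Theorems 1.10 and 5.1]{W15}. First, $\M$ contains a vertically periodic surface with two cylinders whose core curves define independent functionals $\gamma_1,\gamma_2$ on $V$. Second, consider the class of all cylinders whose core curves are proportional to $\gamma_i$ on $V$. Shearing all of them equally is a deformation within $\M$.

Let $1+N_C$ be the action on cohomology of the Dehn twist in a cylinder $C$. For one of the two classes, let $A$ be the space of real vectors $(a_C)$ with $\sum a_CN_CV\subset V$. By Wright's second result, $A$ contains the vector of moduli. Twisting each cylinder by $a_C$ full turns, for $a\in A$, keeps all nearby surfaces in $\M$. Since $\M$ is closed, the same holds for $a$ in the smallest rational subspace containing $A$. Differentiating at a smooth point shows that $A$ is rational.

So $\Gamma$ contains a multitwist $D_i$ about the $i$-th class, in which all exponents have the same sign. On $V$ it has the form $D_i=1+N_i$, with $N_iv=\gamma_i(v)\sigma_i$. Here $\gamma_i(\sigma_j)=0$, and $\langle\cdot,\sigma_i\rangle$ is a nonzero multiple of $\gamma_i$.

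Triangulate the vertical cylinders by their boundary saddle connections and by crossing segments of negative slope. After a small generic rotation, which gives the boundaries positive slope, this is a section $T$. Choose the direction of $D_i$ so that it makes the crossing segments steeper, and pass to a power. For a small enough rotation $D_iT$ is also a section, and its new edges are taller than the edges of $T$ which they cross. So $T<D_iT$. Orient $\gamma_i$ so that it is positive on $W(T)$. Then $\sigma_i\in\overline{W(T)}\setminus0$, since $D_i^nW(T)\subset W(T)$ for all $n\geq 0$.

Let $\Gamma^+$ be the semigroup of all $g\in\Gamma$ with $T\le gT$ on some regular surface in $\tM$. By the density of transitive points and \eqref{shrink}, it contains elements $P$ with $T\ll PT$ which map $\overline{W(T)}\setminus0$ into any prescribed open subcone of $W(T)$. For every $P$ with $T\ll PT$, the matrix $M(P)=(\gamma_i(P\sigma_j))$ is positive.

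We claim that $\det M(P)\ne0$ for some such $P$. The Zariski closure $G$ of $\Gamma^+$ in ${\rm GL}(V)$ is a group. The elements with $T\ll PT$ are Zariski dense in $G$, as they include a translate of $\Gamma^+$. The group $G$ contains the transvections $v\mapsto v+t\langle v,u\rangle u$ for all $u\in\Gamma^+\sigma_1$, and hence for all $u\in V$. Choose $u_1,u_2$ with $\gamma_i(u_j)=\delta_{ij}$. Adding a multiple of $\sigma_1$ to $u_2$, we may assume that $\langle u_1,u_2\rangle=0$. For the product of the two corresponding transvections, $M$ is an invertible diagonal matrix. This proves the claim.

Fix such a $P$ and write $M(P)=(m_{ij})$. For positive integers $j,n$, the element $g=PD_1^{jn}D_2^n$ maps $\overline{W(T)}\setminus0$ into $W(T)$, and its inverse maps $\overline{H(T)}\setminus0$ into $H(T)$. The two Perron eigenvectors define a periodic point of $\M$ with monodromy $g$. On $V$ we have $g/n=P(1/n+jN_1+N_2)$. The nonzero eigenvalues of the limit as $n\to\infty$ are the eigenvalues $\mu_1>|\mu_2|>0$ of the positive matrix $M(P)\operatorname{diag}(j,1)$. Their discriminant is
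\[(m_{11}j-m_{22})^2+4m_{12}m_{21}j .\]
As a polynomial in $j$, it has discriminant $-16m_{12}m_{21}\det M(P)\ne0$. By Hilbert's irreducibility theorem we can fix $j$ for which it is not a square in $\mathbb F$. Then $\mu_1$ and $\mu_2$ are conjugate over $\mathbb F$.

The irreducible factor of $\det(X-P(s+jN_1+N_2))$ in $\mathbb F[X,s]$ which vanishes at $(\mu_1,0)$ therefore vanishes at $(\mu_2,0)$. Both are simple roots in $X$. By Hilbert's theorem again, this factor remains irreducible at $s=1/n$ for infinitely many positive integers $n$. For these $n$, the element $g$ has conjugate eigenvalues $\lambda\sim n\mu_1$ and $\lambda_2\sim n\mu_2$, and all other eigenvalues are $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noholder}]
Let $\xi:\cU\to\M$ be the restriction of the semi-conjugacy to the base of the suspension. Suppose that $\var_n\rho\le C\theta^n$ with $0<\theta<1$. Then $\rho$ extends to a H\"older function on the whole shift. Put $\epsilon=|\log\theta|/(2\sup\rho)$.

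Choose any periodic point $y'=(w',h')$ of area one, with $g'y'=\Phi^{\log\lambda'}y'$. Let $\mathbb F$ be generated by $\lambda'$ and the field of definition of $V$. Apply Lemma \ref{conjugate} to $\mathbb F$ and $\epsilon$. This gives a periodic point $y$ with monodromy $g$ and eigenvalues $\lambda,\lambda_2$. Its conclusions persist for the powers of $g$. After passing to powers and moving $y,y'$ along their orbits, there are words $p,p'$ whose periodic sequences lie in $\cU$, are mapped by $\xi$ to $y,y'$, and have roof sums $\log\lambda,\log\lambda'$ over one period. Choose words $q_1,q_2$ such that the sequences
\[z_m=\cdots p'p'\,q_1\,p^m\,q_2\,p'p'\cdots\]
are admissible. Let $t_{m,n}$ be the sum of $\rho$ along $z_m$ over the central word $p'^nq_1p^mq_2p'^n$. The word $p$ has at least $\log\lambda/\sup\rho$ letters. Splitting the sum in the middle of $p^m$ and using the H\"older property, we find a constant $c$ with
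\begin{equation}\label{symbolictime}
\lim_{n\to\infty}(t_{m,n}-2n\log\lambda')=m\log\lambda+c+O(\lambda^{-\epsilon m}).
\end{equation}

Choose a point of $\cU$ which agrees with $z_m$ on the word $p'^{2n}q_1p^mq_2p'^{2n}$, and lift its orbit to $\tM$. By continuity of $\xi$ at the two periodic sequences, this orbit closely follows lifts of the two periodic orbits, except within a bounded number of periods of $q_1$ and $q_2$. The two transitions take bounded time, and $\Gamma$ acts properly. Hence, after applying an element of $\Gamma$, the segment corresponding to $p'^nq_1p^mq_2p'^n$ starts at $y'+o(1)$ and ends at $g_{m,n}(y'+o(1))$ as $n\to\infty$. Here
\[g_{m,n}=g'^n\,k_1\,g^m\,k_2\,g'^n ,\]
and $k_1,k_2$ lie in a finite subset of $\Gamma$ which is independent of $m$ and $n$. The duration of the segment is $t_{m,n}+o(1)$. The exponential of the duration is the pairing of the final real part with the initial imaginary part. So
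\[e^{t_{m,n}+o(1)}=\langle g_{m,n}(w'+o(1)),h'+o(1)\rangle .\]

The maps $\lambda'^{-n}g'^n$ converge on $V$ to the projection $\Pi'v=\langle v,h'\rangle w'$, which is defined over $\mathbb F$. Let $n\to\infty$ along a subsequence on which $k_1,k_2$ are constant. Then pass to an infinite set of $m$ on which they are constant. For these $m$, \eqref{symbolictime} gives
\[\operatorname{tr}(\Pi'k_1g^mk_2)=e^c\lambda^m+O(\lambda^{(1-\epsilon)m}).\]
On the other hand, let $\Pi$ and $\Pi_2$ be the eigenprojections of $g$ for $\lambda$ and $\lambda_2$. The left side equals
\[\alpha\lambda^m+\alpha_2\lambda_2^m+o(|\lambda_2|^m),\qquad\alpha=\operatorname{tr}(\Pi'k_1\Pi k_2),\quad\alpha_2=\operatorname{tr}(\Pi'k_1\Pi_2k_2).\]
Since $\lambda>|\lambda_2|>\lambda^{1-\epsilon}$, we must have $\alpha=e^c\ne0$ and $\alpha_2=0$. But $\alpha$ and $\alpha_2$ are conjugate over $\mathbb F$. This is a contradiction.
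\end{proof}

\end{document}
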